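# A Short Proof that Order Maintenance Takes Worst-Case Constant Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a list can be maintained under insertions, deletions and order queries in deterministic worst-case constant time, using words of logarithmic length. The proof has two lemmas. The first labels a list without using a tree: each label is a sum of contributions from background jobs that follow a fixed timetable. The second shortens the labels of any constant-time structure. Applying it twice to the trivial structure with $n$-bit labels proves the theorem.

## 1. Introduction

An order-maintenance structure stores a list under four operations:

- *insertFirst* inserts a new element at the front and returns a handle to it.
- *insertAfter*$(x)$ does the same immediately after $x$.
- *delete*$(x)$ removes $x$.
- *order*$(x,y)$ tells whether $x$ strictly precedes $y$.

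Arguments are always handles of live elements.

**Theorem 1.** *There is a deterministic RAM program that is initialized in $O(1)$ time and performs each operation correctly in $O(1)$ worst-case time. It needs no advance bound on the number of operations. Every value computed by the $t$-th operation is either an address or counter of magnitude $O(t)$, or has at most $42\lfloor\log_2 t\rfloor+165$ bits. Hence the first $t$ operations run unchanged on a machine with $O(\log t)$-bit words.*

This is the mathematical content of Firsov's main theorem [12]: correct answers (his Theorem A), a constant step bound (Theorem B), and short words (Theorem W, with $128\lfloor\log_2t\rfloor+1286$ bits). Firsov verifies a particular program in Lean and evaluates its step bound. Our proof is on paper, and we do not evaluate the constants inside $O(\cdot)$. We do not need his one-step allocation of zero-filled arrays. Section 6 also obtains space linear in the current length of the list, as in the classical statement.

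### Previous proofs

The problem is due to Dietz [8]. Dietz and Sleator [10] first achieved worst-case constant time, by placing several levels of buckets under Willard's file-maintenance algorithm [18]. Bender et al. [3] simplified the amortized solution and deferred their worst-case version to a full paper. Bender et al. [5] later gave a simpler replacement for Willard's algorithm.

The simplest route I know of is Kopelowitz's [13], which replaces file maintenance by a weight-balanced B-tree. Each node split starts a three-phase relabeling process. The processes of a parent and a child can collide, and collisions are resolved by cases in which processes lend each other time. Some details are omitted there.

Firsov [12] gives a complete construction of this kind. It uses a weight-balanced tree with "ghost" nodes, incremental splitting of groups and chunks, and global rebuilding. Its invariants depend on one another and are proved together, using seven inequalities between the parameters.

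### What is new

The contribution is the proof, which has two new ingredients.

1. **Labels as sums (Lemma 2).** Relabeling jobs are started by the clock, regardless of where insertions occur. Each job adds a fixed function to the labels and later subtracts it. Additions commute, so jobs need no coordination. One inequality, $4^j>3\sum_{i<j}4^i$, shows that every intermediate state is sorted. Such worst-case labeling bounds were known [9, 13], and Kopelowitz's is faster, but this labeling needs no tree, weights or density thresholds.

2. **A reduction that can be applied to its own output (Lemma 3).** We move two elements out of a bucket for each insertion we account for. This bounds the number of insertions a bucket receives over its entire life. A bucket can therefore use any insertion-only structure as a black box, and that structure is never split or rebuilt.

The buckets' timing plays no part in the first lemma, and Theorem 1 needs no global rebuilding.

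Several ideas are borrowed. Bucketing with largest-first service is from [10, 14]. The averaging argument in Claim 2 is the standard analysis of the greedy cup game [1; 4, Appendix C]. Scheduling by powers of two is in the spirit of the logarithmic method [6, 17]. Recurrence (1) is Lindley's queue recursion [15]. Raising labels from right to left to preserve order appears in [13]. Carrying spare room along a list is related to resource controllers [2, 11]. No result of these papers is assumed below.

## 2. Conventions

The list starts with a permanent dummy element, the *head*, and *insertFirst* inserts after it. For Theorem 1, *delete* does nothing, since keeping a dead element does not affect the order of the live ones. So a *structure* need only support insertion after a given element and order queries.

The RAM has the usual arithmetic, comparisons and shifts. All data are kept in constant-size linked records, allocated consecutively from uninitialized memory. Besides addresses, our structures use two kinds of numbers: *counters*, which are at most linear in the number of insertions, and *labels*.

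Let $w$ be nondecreasing. A structure has **width** $w$ if, while it has received at most $n$ insertions, its labels and all intermediate results of label arithmetic have at most $w(n)$ bits. It is **fast** if creation, insertion and query each take $O(1)$ worst-case time.

A *step* is an action that takes $O(1)$ time. Background computations are suspended only between steps.

## 3. Short labels in polylogarithmic time

**Lemma 2.** *There is a structure with $O(1)$ creation and query time whose $n$-th insertion takes $O(\log^2(n+1))$ steps and uses only nonnegative integer labels below $4n^3$. Queries may be asked between any two steps of an insertion.*

**Proof.** Name the elements by birth: the head is $0$, and insertion $n$ creates element $n$. Inequalities between elements compare these numbers, while "before", "after", "left" and "right" refer to the list. Keep the list doubly linked and closed by an end marker, and also chain the elements in order of birth. Write $x^-$ for the current list predecessor of $x$, and $\ell(x)$ for the label of $x$. Initially $\ell(0)=0$.

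**Jobs.** There is a job $(j,s)$ for every *level* $j\ge0$ and every positive multiple $s$ of $d=2^j$. It classifies the elements $x\geq1$ as follows:

$$
\delta(x)=\begin{cases}
-1&\text{if } x\le s-4d &(x\text{ is old}),\\
+1&\text{if } s-4d<x\le s &(x\text{ is young}),\\
0&\text{if } x>s &(x\text{ is late}).
\end{cases}
$$

Its *profile* $f$ is defined along the list, from insertion $s$ onwards, by

$$f(0)=0,\qquad f(x)=\max\{0,\ f(x^-)+\delta(x)\}.\tag{1}$$

For example:

| element | head | old | young | young | old | late | young | old | old | old |
|---|---|---|---|---|---|---|---|---|---|---|
| $f$ | 0 | 0 | 1 | 2 | 1 | 1 | 2 | 1 | 0 | 0 |

Adding $f$ to the labels opens a gap before each young element and takes the room from old elements further right. A late element has the same $f$-value as its predecessor, so **later insertions change no existing value of $f$**. Also $f\le s$, since there are at most $s$ young elements.

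The job has a *cursor*, which points to an element or to the end marker. It *contributes* $4^jf(x)$ to each element $x$ at or after its cursor, and $0$ to the others. It is active for three phases of $d$ insertions each:

| insertions | the cursor |
|---|---|
| $s,\dots,s+d-1$ | travels left from the end marker to the head |
| $s+d,\dots,s+2d-1$ | rests on the head |
| $s+2d,\dots,s+3d-1$ | travels back to the end marker |

So a job contributes nothing when it starts and when it ends, and at most three jobs of each level are active at once. We maintain one invariant:

$$\ell(x)=\text{the sum of the contributions of the active jobs to }x.\tag{2}$$

**Insertion $n$.** Link the new element and give it the label of its predecessor. This preserves (2): for each active job, the two elements have the same $f$-value, and one is at or after the cursor exactly when the other is. Then start the jobs $(j,n)$ with $2^j\mid n$, advance all active jobs as described below, and discard those that have ended.

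**Claim 1.** *Once element $n$ is linked, and until the next insertion, the pairs $(\ell(x),x)$ increase lexicographically along the list.*

Fix $x\ge1$ and consider the gap $\ell(x)-\ell(x^-)$. A job of level $i$ adds to this gap

- $0$, if $x$ is before its cursor;
- $4^if(x)\ge0$, if $x$ is at its cursor;
- $4^i(f(x)-f(x^-))$, if $x$ is after its cursor.

By (1), this amount is always at least $-4^i$. It is nonnegative unless $x$ is old for the job. It equals $4^i$ if $x$ is young and the cursor rests on the head.

Element $n$ is old for no active job, so its gap is nonnegative. A tie with its predecessor is broken correctly by the second coordinate.

For $1\le x<n$, choose $d=2^j$ with
$$2d\le n-x+1<4d,$$
and let $s$ be the multiple of $d$ with $n-2d<s\le n-d$. Then $s\ge n-2d+1\ge x\geq1$, so job $(j,s)$ exists. Its cursor is resting, and $x$ is not late for it. Since $x>n-4d$, the element $x$ is old for no active job of level $j$ or higher. In particular it is young for $(j,s)$. Therefore

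$$\ell(x)-\ell(x^-)\ \ge\ 4^j-3\sum_{i<j}4^i\ =\ 1.$$

This proves the claim, and a query simply compares two pairs. The proof uses only (2) and the positions of the resting cursors. So, by induction on steps, the jobs may themselves use queries.

**Running a job.** Call a maximal interval of the list on which $f>0$ a *run*. During the job's life, its runs contain at most $11d$ elements in total:

- at most $4d$ young elements;
- at most $4d$ old elements, because each old element of a run lowers $f$ by one and only young elements raise it;
- fewer than $3d$ late elements.

Every young element lies in a run, and every run begins with a young element. Describe a run by its first element $a$, the position $z$ just after its last element, and the value $f(z^-)$. Insertions create no new runs and change none of these descriptions.

At the start of its first phase, the job mergesorts its young elements into list order, using queries. It then repeatedly takes the leftmost young element it has not yet passed and walks right from it. It evaluates (1) as it goes, until $f$ becomes $0$ or the list ends. This produces the descriptions of all runs, in order, in $O((j+1)d)$ steps.

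Moving the cursor across elements with $f=0$ changes no contribution, so the cursor skips each stretch outside the runs in one step. While it crosses a run, the job keeps the cursor $c$ together with $h=f(c^-)$, a value that insertions do not change. A leftward crossing starts at $z$ with the recorded value and ends at $a$. A rightward crossing starts at $a$ with $h=0$ and ends at $z$. Each of the following is one step:

$$
\begin{aligned}
\text{left:}\quad& c\gets c^-;\quad \ell(c)\gets\ell(c)+4^jh;\quad h\gets h-\delta(c).\\
\text{right:}\quad& h\gets h+\delta(c);\quad \ell(c)\gets\ell(c)-4^jh;\quad c\gets\text{successor of }c.
\end{aligned}
$$

Both preserve (2) and $h=f(c^-)$, because $f(x)=f(x^-)+\delta(x)$ for every $x$ in a run.

Each phase thus needs $O((j+1)d)$ steps and lasts $d$ insertions. Giving each active job of level $j$ up to $C(j+1)$ steps per insertion, for a large enough constant $C$, keeps it on its timetable.

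**Totals.** During insertion $n$, only levels $j\le\log_2n$ are active, with at most three jobs each. So the insertion takes $O(\log^2(n+1))$ steps, and every label is at most $3n\sum_{j\le\log_2n}4^j<4n^3$. ∎

## 4. Shortening the labels of a fast structure

Let $\lambda(n)=\lfloor\log_{16}n\rfloor+1$, so that $n<16^{\lambda(n)}$. The base $16$ serves only to keep the numerals in Theorem 1 small. As $n$ counts up, $\lambda(n)$ is maintained in constant time.

**Lemma 3.** *If there is a fast structure $\mathcal A$ of width $w$, then there is a fast structure of width*
$$w'(n)=\max\bigl\{\,12\lambda(n)+2,\ \ w\bigl(15\lambda(n)^3\bigr)\bigr\}.$$

**Proof.** Cut the list into consecutive, possibly empty, *buckets*. The buckets are the elements of one instance of Lemma 2, called the *top*. Each bucket has a doubly linked list of its members, its own copy of $\mathcal A$, and a counter called its *debt*. Each element points to its bucket and to its *representative* in that bucket's copy of $\mathcal A$.

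Initially there is one bucket, the head of the top, with debt $0$. Its only member is the head of the list, represented by the head of its copy of $\mathcal A$.

**Query.** If the two elements share a bucket, compare their representatives. Otherwise compare their buckets in the top.

**Insertion after $x$.** Put the new element after $x$ in the bucket of $x$, insert its representative after that of $x$, and add $1$ to the bucket's debt. Then do $O(1)$ steps of the following background work.

**Rounds.** Divide the insertions into consecutive rounds. A round that begins with insertion $i$ consists of $r=\lambda(i)^2$ insertions. At its start, pick a bucket $B$ of largest debt. If that debt is less than $r$, the round has no background work. Otherwise *serve* $B$:

1. Lower the debt of $B$ by $r$, one unit at a time.
2. Create an empty bucket $B'$ with debt $0$, and insert it after $B$ in the top.
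3. Repeat $2r$ times, stopping early if $B$ is empty: move the last member of $B$ to the front of $B'$.

A move is a single step. It gives the element a new representative, inserted after the head of the copy of $\mathcal A$ in $B'$. The old representative is abandoned where it is.

**Correctness.** Since $B'$ immediately follows $B$, a move preserves the concatenation of the buckets. In every bucket, the representatives of the current members are in list order. By Lemma 2, the top answers queries even while its insertion is suspended. So queries are always answered correctly.

**Time.** The insertion into the top is at most its $i$-th, so it takes $O(\log^2(i+1))=O(r)$ steps. The whole service therefore takes $O(r)$ steps, and a constant number per insertion completes it within its round.

To find a largest debt, keep a doubly linked list of classes $0,1,\dots,D$, where $D$ is the largest debt. Each class holds a doubly linked list of the buckets with that debt, and each bucket points to its class. A unit change of debt moves one bucket to an adjacent class and changes $D$ by at most one. This takes $O(1)$ time, so the structure is fast.

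**Width.** Consider the first $n$ insertions, and put $\lambda=\lambda(n)$, $R=\lambda^2$ and $m=n+1$. Every round has $r\le R$, and there are at most $m$ buckets. For the analysis, regard exactly $m$ buckets as present from the start, those not yet created having debt $0$.

**Claim 2.** *At the start of every round, every debt is at most $5\lambda^3$.*

We show by induction on rounds that, for $1\le k\le m$, every set $X$ of $k$ buckets has average debt at most
$$a_k=R\Bigl(1+\frac1k+\frac1{k+1}+\dots+\frac1m\Bigr).$$
This holds initially. The insertions of a round add $r\le R$ to the total debt. There are three cases.

- *No bucket is served.* All debts were below $R$, so the new average of $X$ is at most $R+R/k\le a_k$.
- *The served bucket is in $X$.* The total debt of $X$ does not increase over the round.
- *The served bucket $B$ is not in $X$.* Since $B$ had the largest debt, the old average of $X$ was at most that of $X\cup\{B\}$, hence at most $a_{k+1}$. The new average is at most $a_{k+1}+R/k=a_k$.

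Since $m\le16^\lambda$, we get $a_1\le R(2+\ln m)\le R(2+3\lambda)\le5\lambda^3$. This proves the claim.

**Claim 3.** *Each copy of $\mathcal A$ receives at most $15\lambda^3$ insertions.*

Fix a bucket $B$. At most $2R$ elements are moved into it, all in the round that creates it. Its other insertions are user insertions. If there are none, we are done.

Otherwise consider the last round in which $B$ receives a user insertion. Before that round, suppose $B$ received $u$ user insertions and had its debt lowered by $p$ in total. Claim 2 gives $u-p\le5\lambda^3$.

A bucket emptied by a service stays empty: no more elements are moved into it, and a user insertion needs a member to insert after. So none of the earlier services of $B$ stopped early, and together they removed exactly $2p$ elements. At most $u+2R$ elements had ever been in $B$. (For the first bucket the count is $u+1$, including the head.) Thus $2p\le u+2R$, which rearranges to
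$$u\le2(u-p)+2R\le10\lambda^3+2R.$$
Add at most $R$ user insertions in the last round and at most $2R$ moves. The total is at most $10\lambda^3+5R\le15\lambda^3$, which proves the claim.

The copies of $\mathcal A$ therefore use at most $w(15\lambda^3)$ bits per label. The labels of the top are below $4n^3<2^{12\lambda+2}$. ∎

## 5. Proof of Theorem 1

Start from the folklore structure with long labels. The head has label $0$. If the $k$-th insertion is after $x$, the new element gets label $\ell(x)+2^{-k}$. The earlier labels are distinct multiples of $2^{-(k-1)}$, so the new label falls in the right place.

Store this label as the counter $k$ and a numerator below $2^k$. Compare two labels by shifting them to the larger denominator. This is a fast structure of width $w_0(n)=n$.

Now apply Lemma 3 twice. With $\lambda=\lambda(n)$ and $\kappa=\lambda(15\lambda^3)$, we obtain fast structures of widths
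$$w_1(n)=15\lambda^3\qquad\text{and}\qquad w_2(n)=\max\{12\lambda+2,\ 15\kappa^3\}.$$
Since $\kappa=O(\log\log n)$, the second has width $O(\log n)$.

For the stated numerals, $16^{\kappa-1}\le15\lambda^3$ gives $\lambda\ge2.5^{\kappa-2}$. Also $\kappa^3\le11\cdot2.5^{\kappa-2}$: check $\kappa=1,2,3$, and then use $(4/3)^3<2.5$. Hence $\kappa^3\le11\lambda$, and
$$w_2(n)\le165\lambda\le42\lfloor\log_2n\rfloor+165.$$

By operation $t$ there have been at most $t$ user insertions. The total running time is $O(t)$, so only $O(t)$ cells have been allocated, and all addresses and counters are $O(t)$. ∎

**Remark on the model.** Our handles are addresses. To return $k$ from the $k$-th insertion, as in [12], keep the records in the even memory cells and a table of their addresses in the odd cells. The machine of [12] has arrays of fixed capacity. There, keep the memory in one array and prepare a successor of twice the size. Copy two cells for each cell allocated, send every write to both arrays, and switch when the first is full. Neither change affects the bounds.

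## 6. Linear space

Theorem 1, like [12], measures resources by the number of operations. Standard global rebuilding [16], with incremental copying as in [7], makes them depend on the current length instead.

**Corollary 4.** *All four operations can be supported in $O(1)$ worst-case time with $O(n+1)$ constant-size records and labels of $O(\log(n+2))$ bits, where $n$ is the current number of live elements.*

**Proof.** Keep the head and the live elements in a doubly linked list, whose nodes are the handles. Divide the updates into epochs. An epoch that starts with $n$ live elements lasts $\lfloor n/2\rfloor+1$ updates.

During an epoch, an instance $S$ of Theorem 1 answers queries, while the list is copied from left to right into a fresh instance $S'$. A cursor marks the first uncopied element, and the head always counts as copied. Each node has two fields for its representatives and one bit telling whether it has been copied. The roles of the fields and the meaning of the bit alternate between epochs.

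An insertion after $x$ is performed in $S$, and also in $S'$ if $x$ has been copied. The new node counts as copied exactly when $x$ does. A deletion unlinks and frees its node, first advancing the cursor if it points there. After each update, up to three more elements are copied, each inserted in $S'$ after its predecessor.

Each update lowers the number of uncopied elements by at least two, or brings it to zero, where it stays. So $S'$ is complete at the end of the epoch and replaces $S$.

Within an epoch, $n+2$ stays within a factor of two of its starting value. So an instance receives $O(n+1)$ insertions in its two epochs. It therefore has $O(n+1)$ records and labels of $O(\log(n+2))$ bits. Chain its records together as they are allocated, and free them during the following epoch, a constant number per update. At most three instances exist at any time. ∎

If records are padded to one size and reused through a free list, addresses are at most linear in the largest length the list has had.
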